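\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\caA}{\mathcal A}
\newcommand{\caD}{\mathcal D}
\newcommand{\caH}{\mathcal H}
\newcommand{\caK}{\mathcal K}
\newcommand{\caR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\SPT}{\mathsf{SPT}_{G,2}}
\newcommand{\sSPT}{\mathsf{SPT}^{\mathsf{SE}}_{G,2}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
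\DeclareMathOperator{\ind}{ind}

\title{A short proof of the classification of 2d symmetry protected states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. Bols, De Roeck, De Wilde and Carvalho showed that $H^3(G,U(1))$ classifies those symmetry protected states of 2d spin systems that have a symmetric entangler. We give a short direct proof. A circuit with symmetric gates turns the state into a product of phases on the triangles of a lattice of $G$-valued spins, and these phases are classified by a single exact sequence. No classification result in lower dimension is used. The reduction does not require the entangler to be symmetric, so the classification extends to all symmetric states prepared by finite depth circuits.
\end{abstract}

\tableofcontents

\section{Introduction}

A state of a spin system can be easy to prepare and yet impossible to prepare with operations that respect its symmetry. Such states are studied under the name of symmetry protected topological (SPT) states. In this paper an SPT state is a state of the form
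\[
\ket\psi=C\ket\phi
\]
that is invariant under an on-site action $g\mapsto U_g$ of a finite group $G$. Here $\ket\phi$ is a product state and $C$ is a finite depth quantum circuit (FDQC). Two SPT states lie in the same phase if, after trivially transforming ancillas are added, an FDQC with symmetric gates maps one to the other. One says that $\ket\psi$ has a \emph{symmetric entangler} if $\ket\phi$ can be chosen invariant and $C$ can be chosen to commute with all $U_g$. The individual gates of $C$ need not be symmetric.

On spin chains the phases are labelled by $H^2(G,U(1))$ \cite{CGW,SPC,KSY}. In two dimensions, a model for each class in $H^3(G,U(1))$ was given in \cite{CGLW}, and indices with values in this group were constructed in \cite{EN,Ogata,Sopenko}. The hard question is whether two states with the same index lie in the same phase. Bols, De Roeck, De Wilde and Carvalho \cite{BDDC} recently answered it for states with symmetric entanglers. We reprove their result (Theorem \ref{thm:main}).

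\begin{center}
\begin{tcolorbox}[width=0.9\linewidth,colback=white,colframe=gray,fonttitle=\bfseries,title=States with symmetric entanglers]
The index of the entangler identifies the 2d SPT phases with symmetric entanglers with the group $H^3(G,U(1))$.
\end{tcolorbox}
\end{center}

They leave open whether every 2d SPT state has a symmetric entangler. Up to stabilization, our proof settles this with no additional work (Theorem \ref{thm:all}).

\begin{center}
\begin{tcolorbox}[width=0.9\linewidth,colback=white,colframe=gray,fonttitle=\bfseries,title=All SPT states]
After stacking with a trivial product state, every 2d SPT state has a symmetric entangler. Hence $H^3(G,U(1))$ classifies all 2d SPT phases.
\end{tcolorbox}
\end{center}

Both statements concern strictly local circuits. We make no claim about the quasi-local setting of \cite{Ogata,Sopenko}.

The proof in \cite{BDDC} blends an entangler of trivial index with the identity and then cuts it into strips. It relies on the complete classification of anomalous symmetries of spin chains \cite{LPS,SS}, on the classification of 0d and 1d symmetric entanglers, and on three Eilenberg--Mazur swindles. Our proof has two steps and needs none of these inputs.

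First, we tile the plane by large hexagons and give each hexagon an ancilla $\C[G]$. The ancilla serves as a local reference frame, relative to which any gate can be applied symmetrically. We apply $C^{-1}$ in this way. Wherever neighbouring frames agree, this restores the product state. What is left sits on the domain walls, and \emph{no symmetry acts on it}. We cut each wall in the middle and rotate the remaining finite pieces to the product state. Only a phase depending on the ancilla configuration $s$ survives, and this phase is a product $\prod_t\nu_t(s)$ over the triangles of the dual lattice.

Second, the phase functions on vertices, edges and triangles form an exact sequence of $G$-modules starting from $U(1)$. Three connecting homomorphisms lead from symmetric products $\prod_t\nu_t$ to $H^3(G,U(1))$. This gives surjectivity and injectivity at once. The role of the swindles is played by the contractibility of the plane.

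Several of the ideas are borrowed. Describing SPT phases by decorated domain walls and their junctions goes back to \cite{CLV} and to Kitaev, whose argument is developed at a physical level of rigour in \cite{GJF}. Our first step can be read as an exact version of that picture. Regular representations are used as reference frames in \cite{KMP}. Circuits controlled by $G$-valued ancillas are used to disentangle symmetries in \cite{SS,SZJL,Xue}, and the effect of a partial symmetry on an entangler is studied in \cite{Zhang}. Diagonal entanglers are those of \cite{CGLW}, and the computation of their index is the descent of \cite{EN}. A related structure result for $\Z_2$-symmetric diagonal circuits is \cite[Lemma IV.2]{FHHT}. To factorize the phase we use the M\"obius inversion proof of the Hammersley--Clifford theorem \cite{Grimmett}. Our argument that the index depends only on the state follows the outline of \cite{BDDC}, with shorter proofs. The contribution of this paper is the exact reduction of an arbitrary state to a diagonal one (Proposition \ref{prop:reduction}) and the resulting route to the theorem.

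Section \ref{sec:setup} gives the definitions and the theorems. Section \ref{sec:cut} shows how to cut a state that is entangled only along a line. Section \ref{sec:index} treats the index, and Section \ref{sec:diag} the diagonal entanglers. The reduction and the proofs of the theorems are in Section \ref{sec:states}. Appendix \ref{app:entanglers}, which is not needed for the theorems, recovers the classification of the entanglers themselves.

\section{Setup and Main Result}\label{sec:setup}

The definitions are those of \cite{BDDC}.

\subsection{Spin systems and circuits}

A \emph{spin system} consists of Hilbert spaces $\caH_j$, $j\in\Z^2$, of dimensions $1\le d_j\le d_{\max}$. Its quasi-local algebra is $\caA=\bigotimes_j\End(\caH_j)$. For $X\subset\R^2$, let $\caA_X$ be the subalgebra of the sites in $X$, and let $X^{(r)}$ be the set of points within Euclidean distance $r$ of $X$. \emph{Stacking} is the sitewise tensor product.

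An automorphism $\theta$ is a \emph{quantum cellular automaton} (QCA) of range at most $r$ if $\theta(\caA_X)\subset\caA_{X^{(r)}}$ for all $X$. The same bound then holds for $\theta^{-1}$. Write $\Ad(u)(A)=uAu^*$. An \emph{FDQC} is a finite composition of layers $\prod_i\Ad(u_i)$, where the \emph{gates} $u_i$ of a layer have disjoint supports of bounded diameter. Commuting gates of bounded diameter, boundedly many of which meet any site, can be sorted into finitely many layers. In particular, if $\gamma$ is an FDQC with gates $u$ and $\theta$ is a QCA, then $\theta\gamma\theta^{-1}$ is an FDQC with gates $\theta(u)$.

We use two elementary facts about states. A tensor product of states is pure if and only if its factors are. A state that is pure on $\caA_X$ factorizes between $X$ and its complement. It follows that a state which agrees with a pure product state on each single site is equal to it.

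\subsection{Symmetry protected states}

Fix a finite group $G$ with unit $e$. Every spin system comes with unitary representations $U_j$ of $G$ on $\caH_j$, and we put $\beta_g=\prod_j\Ad(U_j(g))$. A \emph{symmetric entangler} is an FDQC that commutes with all $\beta_g$. An FDQC \emph{has symmetric gates} if it can be written with gates that are fixed by all $\beta_g$.

An \emph{SPT state} is a $\beta$-invariant state $\psi=\phi\circ\alpha$, where $\phi$ is a pure product state and $\alpha$ is an FDQC. It is a \emph{$G$-state} if $\phi$ can be chosen invariant and $\alpha$ a symmetric entangler. A pure product state is \emph{special} if its on-site vectors are fixed by all $U_j(g)$.

Two SPT states are \emph{equivalent} if $\psi'=\psi\circ\gamma$ for an FDQC $\gamma$ with symmetric gates, after the two spin systems are identified by on-site unitaries intertwining $U_j$ and $U_j'$. They are \emph{stably equivalent}, $\psi\sim\psi'$, if they become equivalent when each is stacked with a suitable special product state. Under stacking, the stable equivalence classes of SPT states form a monoid $\SPT$. The classes of $G$-states form a submonoid $\sSPT$.

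\subsection{Classification}

The index $\ind\alpha\in H^3(G,U(1))$ of a symmetric entangler is the anomaly of the symmetry on its boundary. We recall it in Section \ref{sec:index}.

\begin{theorem}[{\cite{BDDC}}]\label{thm:main}
The assignment $[\phi\circ\alpha]\mapsto\ind\alpha$, for invariant pure product states $\phi$ and symmetric entanglers $\alpha$, is a well-defined group isomorphism
\[
\ind:\sSPT\to H^3(G,U(1)).
\]
\end{theorem}

\begin{theorem}\label{thm:all}
Every SPT state becomes a $G$-state when stacked with a suitable special product state. Consequently $\SPT=\sSPT\simeq H^3(G,U(1))$.
\end{theorem}

From the literature we use only the definition of the anomaly (Section \ref{sec:anomaly}) and textbook facts on GNS representations and group cohomology.

\section{Cutting a state along a line}\label{sec:cut}

The symmetry plays no role in this section. The first lemma is the familiar uniqueness of purifications, in infinite volume.

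\begin{lemma}\label{lem:pur}
Let $\rho$ be a pure state and $M$ a finite set of sites.
\begin{enumerate}
\item If a pure state $\rho'$ agrees with $\rho$ on $\caA_{M^c}$, then $\rho'=\rho\circ\Ad(u)$ for a unitary $u\in\caA_M$.
\item Suppose that $M^c=X\sqcup Y$ and that $\rho|_{\caA_{M^c}}$ factorizes between $X$ and $Y$. Then $\rho|_{\caA_X}$ extends to a pure state on $\End(\caK)\otimes\caA_X$ whenever $\dim\caH_M\le\dim\caK<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The GNS space of $\rho$ is $\caH_M\otimes\caK_\rho$, with $\caA_{M^c}$ acting irreducibly on $\caK_\rho$. Let $\caH_\rho\subset\caH_M$ be the span of the Schmidt vectors of the GNS vector. Then $\caH_\rho\otimes\caK_\rho$ is the GNS space of $\rho|_{\caA_{M^c}}$, and the commutant of this representation is $\End(\caH_\rho)$.

1. By uniqueness of the GNS representation, a unitary intertwiner $\caH_\rho\otimes\caK_\rho\to\caH_{\rho'}\otimes\caK_{\rho'}$ maps one GNS vector to the other. By Schur's lemma it is a tensor product of two unitaries. Extend the first to a unitary $u^*$ on $\caH_M$.

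2. The GNS representation of $\rho|_{\caA_{M^c}}$ is also the tensor product $\pi_X\otimes\pi_Y$ of those of the factors. So $\pi_X(\caA_X)'\otimes1$ lies in $\End(\caH_\rho)$, and its centre lies in the centre of $\End(\caH_\rho)$. Hence $\pi_X(\caA_X)'\simeq\End(\C^n)$ with $n\le\dim\caH_M$. The GNS space of $\rho|_{\caA_X}$ is therefore $\C^n\otimes\caK_X$ with $\caK_X$ irreducible. After embedding $\C^n$ in $\caK$, the GNS vector gives the extension.
\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Assume that all $d_j\ge2$. Let $\rho=\phi\circ\theta$, with $\phi$ a pure product state and $\theta$ a QCA of range at most $r$. Suppose that $\rho$ is pure on every site at distance more than $r$ from a line $\Gamma$. Let $\Gamma'$ be a line perpendicular to $\Gamma$ that contains no site. Then there is a unitary $u$, supported within distance $R$ of $\Gamma\cap\Gamma'$, such that $\rho\circ\Ad(u)$ factorizes between the two sides of $\Gamma'$. The constant $R\ge r$ depends only on $r$ and $d_{\max}$.
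\end{lemma}

\begin{proof}
Split the sites of the strip $\Gamma^{(r)}$ into the finite set $M$ of those within distance $r$ of $\Gamma'$, and two half-strips $S_+$ and $S_-$. The algebras $\theta(\caA_{S_\pm})$ have disjoint supports. Hence $\rho|_{\caA_{M^c}}$ is the tensor product of a state $\rho_+$ on $S_+$, a state $\rho_-$ on $S_-$, and pure states on the sites outside the strip.

On the side of $\Gamma'$ containing $S_\pm$, choose a finite set $N_\pm$ outside the strip with $\dim\caH_{N_\pm}\ge\dim\caH_M$. Since $d_j\ge2$, we can choose $R=R(r,d_{\max})$ so that $M$ and $N_\pm$ lie within distance $R$ of $\Gamma\cap\Gamma'$. By Lemma \ref{lem:pur}(2), $\rho_\pm$ extends to a pure state on $S_\pm\cup N_\pm$. Let $\rho'$ be the tensor product of these two extensions, any pure product state on $M$, and $\rho$ on the remaining sites. Then $\rho'$ is pure, factorizes across $\Gamma'$, and agrees with $\rho$ outside $M\cup N_+\cup N_-$. Apply Lemma \ref{lem:pur}(1).
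\end{proof}

\section{The index of a symmetric entangler}\label{sec:index}

\subsection{The anomaly}\label{sec:anomaly}

Let $g\mapsto b_g$ be an action of $G$ by QCAs on a spin chain, which we draw vertically. A QCA of finite order and range $r$ on a chain is a depth two circuit with gates of size $O(r)$; see \cite{GNVW} and \cite[Lemma 3.1]{LPS}. Dropping gates gives a \emph{restriction} $b_g^+$, that is, a QCA which equals $b_g$ far up and the identity far down. The transition can be placed at any height. There are local unitaries $\Phi(g,h)$ and phases $\omega(f,g,h)$ such that
\begin{align}
b_g^+b_h^+&=\Ad(\Phi(g,h))\,b_{gh}^+,\notag\\
\Phi(f,g)\Phi(fg,h)&=\omega(f,g,h)\,b_f^+(\Phi(g,h))\,\Phi(f,gh).\label{eq:omega}
\end{align}
The function $\omega$ is a 3-cocycle, and its class $\Omega(b)\in H^3(G,U(1))$, the \emph{anomaly}, does not depend on the choices; see \cite{EN} and \cite[Proposition 3.2]{LPS}.

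Three properties are immediate from \eqref{eq:omega}. The anomaly is trivial for on-site actions. It is multiplicative under stacking. It is unchanged if $b$ is conjugated by a QCA $\theta$, since one may use $\theta b_g^+\theta^{-1}$ and $\theta(\Phi(g,h))$.

\subsection{Definition of the index}

Let $\alpha$ be a symmetric entangler. A \emph{truncation} of $\alpha$ is a QCA $\tau$ that equals $\alpha$ to the left of some vertical strip and the identity to the right of it. Dropping gates gives a truncation near any vertical line. The action
\[
b_g=\tau\beta_g\tau^{-1}
\]
agrees with $\beta_g$ outside a sufficiently wide vertical strip $S$. It therefore preserves $\caA_S$, the commutant of $\caA_{S^c}$. We view $\caA_S$ as a chain whose sites are the rows of $S$, and set
\[
\ind\alpha=\Omega(b|_{\caA_S}).
\]
Enlarging $S$ stacks $b$ with an on-site action. If $\tau'$ is another truncation, then $\tau'\tau^{-1}$ is a QCA of a strip, and it conjugates $b$ to $b'$. So $\ind\alpha$ depends on neither choice.

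\begin{remark}
This is the index of \cite{BDDC}. There one writes $\alpha=\eta\circ(\tau\otimes\tau')$, where $\eta$ consists of the gates in the light cone of a vertical cut, and $\tau,\tau'$ consist of the other gates to its left and right. The index is the anomaly of $\beta$ on the boundary algebra $\eta(\caA_S)$, for a strip $S$ on the left of the cut, with the site structure transported by $\eta$. This is the anomaly of $\eta^{-1}\beta_g\eta$ on $\caA_S$. Since $\alpha$ is symmetric, $\eta^{-1}\beta_g\eta=\tau\beta_g\tau^{-1}$ on $\caA_S$.
\end{remark}

\begin{lemma}\label{lem:mult}
The index is multiplicative under stacking and under composition. It is trivial on FDQCs with symmetric gates.
\end{lemma}

\begin{proof}
Stacking is clear. If the gates are symmetric, dropping gates gives $b=\beta$. For a composition $\alpha_1\alpha_2$, truncate $\alpha_1$ far to the left of a vertical line and $\alpha_2$ far to the right of it. Then $\tau_1\tau_2$ is a truncation of $\alpha_1\alpha_2$. The action $\tau_1\tau_2\beta_g\tau_2^{-1}\tau_1^{-1}$ equals $\tau_1\beta_g\tau_1^{-1}$ on the left of the line and $\tau_2\beta_g\tau_2^{-1}$ on the right. It is thus the stack of the two boundary actions.
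\end{proof}

\subsection{An index for $G$-states}

The next lemma is a case of the Lieb--Schultz--Mattis obstruction for anomalous symmetries, cf.\ \cite{KS}.

\begin{lemma}\label{lem:lsm}
If $\alpha$ is a symmetric entangler and $\phi\circ\alpha=\phi'$ for invariant pure product states $\phi,\phi'$, then $\ind\alpha$ is trivial.
\end{lemma}

\begin{proof}
Stacking with qubits on which $G$ and $\alpha$ act trivially, we may assume $d_j\ge2$. For a truncation $\tau$, the state $\rho=\phi'\circ\tau^{-1}$ is $b$-invariant. It equals $\phi$ far to the left and $\phi'$ far to the right. By Lemma \ref{lem:cut}, we can replace $\tau$ by a truncation $\Ad(u^*)\tau$ for which $\rho$ factorizes across a horizontal line. From now on we restrict to a wide strip $S$, on which $\rho=\rho_-\otimes\rho_+$ is pure.

Choose $b_g^+$ to be the identity on the lower half of $S$. It then preserves the algebra of the upper half, so $\rho\circ b_g^+=\rho_-\otimes(\rho_+\circ b_g^+)$. This state agrees with $\rho$ outside a finite set, because $b_g^+=b_g$ far up. By Lemma \ref{lem:pur}(1), we can modify $b_g^+$ by a local unitary so that $\rho\circ b_g^+=\rho$.

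Now $\Ad(\Phi(g,h))$ preserves the pure state $\rho$, so we can choose the phase of $\Phi(g,h)$ to make $\rho(\Phi(g,h))=1$. All four unitaries in \eqref{eq:omega} then have expectation $1$, so they fix the GNS vector. Hence $\omega=1$.
\end{proof}

\begin{proposition}\label{prop:hom}
The assignment $[\phi\circ\alpha]\mapsto\ind\alpha$ is a well-defined homomorphism of monoids $\sSPT\to H^3(G,U(1))$.
\end{proposition}

\begin{proof}
Suppose $\phi_1\circ\alpha_1\sim\phi_2\circ\alpha_2$. Stacking with an identity and on-site identifications do not change the index. So we may assume $\phi_1\circ\alpha_1\gamma=\phi_2\circ\alpha_2$, where $\gamma$ has symmetric gates. By Lemma \ref{lem:lsm}, $\alpha_1\gamma\alpha_2^{-1}$ has trivial index. Lemma \ref{lem:mult} gives $\ind\alpha_1=\ind\alpha_2$, and also the homomorphism property.
\end{proof}

\section{Classification of diagonal entanglers}\label{sec:diag}

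\subsection{Diagonal circuits}

Tile the plane by equilateral triangles of side $\ell\ge10$, with one family of edges vertical. Translate the tiling so that no site of $\Z^2$ lies on the line through an edge or on the perpendicular bisector of an edge. Let $V$ be the set of vertices. A \emph{simplex} $\sigma$ is a vertex $v$, an edge $\eps$ or a triangle $t$.

The spin system $\caR$ has one copy of $\C[G]$ for each $v\in V$, placed at a site nearest to $v$. All its other sites are one-dimensional. The symmetry $\lambda_g$ acts by the left regular representations $L_v(g)$. Let $\phi^+$ be the special product state with on-site vectors $|G|^{-1/2}\sum_g\ket g$. We call $s\in G^V$ a \emph{configuration}, put $(gs)_v=gs_v$, and write $\mathbf e$ for the constant configuration $e$. Functions of finitely many $s_v$ are identified with diagonal operators in $\caR$.

Let $C^k$ be the group of families $c=(c_\sigma)$ indexed by oriented $k$-simplices. Here $c_\sigma$ is a $U(1)$-valued function of $s|_\sigma\in G^\sigma$, and it is inverted when the orientation is reversed. Define
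\[
(dc)_{vw}=c_w/c_v,\qquad(da)_{vwz}=a_{vw}a_{wz}a_{zv},\qquad(g\cdot c)_\sigma(s)=c_\sigma(g^{-1}s).
\]
With triangles oriented counterclockwise, each $\nu\in C^2$ defines the \emph{diagonal circuit}
\[
D_\nu=\prod_t\Ad(\nu_t).
\]
These circuits form an abelian group $\caD$, on which $G$ acts by $\lambda_gD_\nu\lambda_g^{-1}=D_{g\cdot\nu}$. The invariant subgroup $\caD^G$ consists of the diagonal circuits that are symmetric entanglers.

We will use M\"obius inversion twice. Call $s$ \emph{finite} if $s_v=e$ for all but finitely many $v$. Let $s^J$ equal $s$ on $J$ and $e$ elsewhere. For a $U(1)$-valued function $F$ of finite configurations and a finite set $I\subset V$, put
\begin{equation}\label{eq:mobius}
F^{[I]}(s)=\prod_{J\subset I}F(s^J)^{(-1)^{|I\setminus J|}},\qquad\text{so that}\qquad F(s)=\prod_IF^{[I]}(s).
\end{equation}
The function $F^{[I]}$ depends only on $s|_I$. If for some $v\in I$ either $s_v=e$ or $F$ does not depend on $s_v$, then $F^{[I]}(s)=1$.

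\subsection{An exact sequence}

\begin{lemma}\label{lem:exact}
The sequence of $G$-modules
\[
1\longrightarrow U(1)\longrightarrow C^0\xrightarrow{\ d\ }C^1\xrightarrow{\ d\ }C^2\xrightarrow{\ \nu\mapsto D_\nu\ }\caD\longrightarrow1
\]
is exact. Moreover, if $\phi^+\circ D_\nu=\phi^+$, then $D_\nu=\id$.
\end{lemma}

\begin{proof}
Clearly $d\circ d=1$. Also $D_{da}=\id$, since every edge occurs once with each orientation. We use that the plane is contractible: among cochains that do not depend on $s$, every 1-cocycle and every 2-cochain is a coboundary.

If $dc=1$, then $c_v(g)=c_w(h)$ for all edges $vw$ and all $g,h$. So $c$ is a constant.

Suppose $da=1$. Dividing by the coboundary $a(\mathbf e)$, we may assume $a(\mathbf e)=1$. In a triangle $vwz$, setting $s_w=s_z=e$ gives $a_{wv}(e,g)=a_{zv}(e,g)$. So $c_v(g):=a_{wv}(e,g)$ is independent of the neighbour $w$. Setting only $s_z=e$ now gives $a_{vw}=c_w/c_v$.

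It remains to show that $\phi^+\circ D_\nu=\phi^+$ implies $\nu\in dC^1$. Let $F_v=\prod_{t\ni v}\nu_t$. Then $1=\phi^+(D_\nu(L_v(g)))$ is the average of the phases $F_v(s')/F_v(s)$, where $s'$ arises from $s$ by replacing $s_v$ with $gs_v$. All these phases must equal $1$, so $F_v$ does not depend on $s_v$. Hence for every simplex $\sigma$, and any $v\in\sigma$,
\[
\prod_{t\supset\sigma}\nu_t^{[\sigma]}=F_v^{[\sigma]}=1 .
\]
By \eqref{eq:mobius}, $\nu=\nu(\mathbf e)\prod_\sigma\nu^{[\sigma]}$, where $\nu^{[\sigma]}$ is supported on the triangles containing $\sigma$. The factor $\nu(\mathbf e)$ is a coboundary. If $\sigma$ is a triangle, then $\nu^{[\sigma]}=1$. If $\sigma$ is an edge, then $\nu^{[\sigma]}$ consists of two mutually inverse functions, so it is the coboundary of a cochain on $\sigma$. If $\sigma$ is a vertex $v$, it consists of six functions of $s_v$ with product $1$. Their partial products, placed on the six edges at $v$, give a primitive. Each edge is used at most three times, so these primitives can be multiplied, and $\nu\in dC^1$.
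\end{proof}

\subsection{Surjectivity and kernel of the index map}

\begin{proposition}\label{prop:diag}
The homomorphism $\ind:\caD^G\to H^3(G,U(1))$ is surjective, and every element of its kernel has symmetric gates.
\end{proposition}

\begin{proof}
Since $G$ acts freely on $G^\sigma$, each $C^k$ is a product of copies of the coinduced module $\mathrm{Map}(G,U(1))$. By Shapiro's lemma, $H^n(G,C^k)$ vanishes for $n\ge1$ \cite[Chapter III]{Brown}. Split the sequence of Lemma \ref{lem:exact} into three short exact sequences. Their connecting homomorphisms give
\[
\caD^G/\{D_\nu:\nu\in(C^2)^G\}\ \simeq\ H^1(G,dC^1)\ \simeq\ H^2(G,dC^0)\ \simeq\ H^3(G,U(1)).
\]
The circuits $D_\nu$ with $\nu\in(C^2)^G$ have symmetric gates. So it suffices to show that this isomorphism is the index, up to inversion. Explicitly, for $D_\nu\in\caD^G$ one chooses $a(g)\in C^1$ and $c(g,h)\in C^0$ with
\begin{equation}\label{eq:descent}
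\frac{g\cdot\nu}{\nu}=da(g),\qquad\frac{a(g)\;g\cdot a(h)}{a(gh)}=dc(g,h),
\end{equation}
and the image of $D_\nu$ is the class of the $U(1)$-valued cocycle
\[
\mu(f,g,h)=\frac{f\cdot c(g,h)\;c(f,gh)}{c(f,g)\,c(fg,h)}.
\]

Let $(v_i)_{i\in\Z}$ be the vertices of a vertical line of the tiling, in upward order. Truncate $D_\nu$ by keeping the triangles to its left. By \eqref{eq:descent}, the contributions of interior edges cancel, and
\[
b_g=\prod_{i\in\Z}\Ad\big(a_{v_iv_{i+1}}(g)^{-1}\big)\circ\lambda_g .
\]
For $b_g^+$, keep the factors with $i\ge0$ and let $\lambda_g$ act only on the $v_i$ with $i\ge0$. Then
\[
b_g^+b_h^+(b_{gh}^+)^{-1}=\prod_{i\ge0}\Ad\big(c_{v_i}(g,h)/c_{v_{i+1}}(g,h)\big)=\Ad\big(c_{v_0}(g,h)\big).
\]
So $\Phi=c_{v_0}$ and $b_f^+(\Phi)=f\cdot c_{v_0}$. Equation \eqref{eq:omega} yields $\omega=1/\mu$.
\end{proof}

\section{Classification of 2d symmetry protected states}\label{sec:states}

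The following proposition is the core of the paper. It does not assume a symmetric entangler.

\begin{proposition}[Reduction to diagonal form]\label{prop:reduction}
Let $\psi$ be an SPT state. For every sufficiently large $\ell$ there is $D\in\caD^G$ such that $\psi\sim\phi^+\circ D$.
\end{proposition}

We prove it in the next three subsections. To begin, stack each site with a qubit carrying the trivial action and with a copy of $\C[G]$, in a special product state. Then $d_j\ge2$. Each $\caH_j$ also contains an invariant vector, since $\sum_gU_j(g)\xi\otimes\ket g$ is invariant for any $\xi$. Absorbing on-site unitaries into $\alpha$, we may therefore write
\[
\psi=\phi\circ\alpha\qquad\text{with $\phi$ special}.
\]
Let $r\ge1$ be at least twice the range of $\alpha$, let $R=R(r,d_{\max})$ be as in Lemma \ref{lem:cut}, and take $\ell\ge60R$.

\subsection{Removing the domain walls}\label{sec:walls}

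For any function $s:\Z^2\to G$, put $\beta_s=\prod_j\Ad(U_j(s_j))$ and
\[
\phi_s=\psi\circ\beta_s\alpha^{-1}=\phi\circ\alpha\beta_s\alpha^{-1}.
\]
The QCA $\alpha\beta_s\alpha^{-1}$ has range at most $r$. The invariance of $\psi$ gives
\begin{equation}\label{eq:local}
\phi_{s'}=\phi_s\ \text{ on }\caA_X\qquad\text{if } s'=gs\text{ on }X^{(r)}\text{ for some }g\in G.
\end{equation}
In particular, $\phi_s=\phi$ on $\caA_X$ if $s$ is constant on $X^{(r)}$.

Let $H_v$ be the hexagon of points that are closer to $v$ than to any other vertex (Figure \ref{fig:tiling}). We regard a configuration $s\in G^V$ as the function on $\Z^2$ equal to $s_v$ on $H_v$. Two geometric facts will be used. The hexagon $H_v$ has distance more than $\ell/4$ from every triangle not containing $v$. The disc of radius $\ell/4$ about the midpoint of an edge lies in the two adjacent hexagons, and also in the two adjacent triangles.

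\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\fill[blue!12] (0,0)--(30:1)--(-30:1)--cycle;
\foreach \k in {0,...,5}{
  \draw[gray] (0,0)--({30+60*\k}:1)--({90+60*\k}:1);
  \draw[very thick] ({60*\k+60}:0.577)--({60*\k}:0.577)--({60*\k}:1.08);
  \fill ({30+60*\k}:1) circle (0.025);
  \draw[red,thick] ({30+60*\k}:0.5) circle (0.07);
  \draw[red,thick] ({60*\k}:0.866) circle (0.07);
}
\fill (0,0) circle (0.025);
\node at (-0.13,0) {$v$};
\node at (0.76,0.24) {$t$};
\end{tikzpicture}
\caption{The state $\phi_s$ differs from $\phi$ only near the sides of the hexagons (thick). Unitaries $W_\eps$ in the small discs cut these walls. What remains is one pure state in each triangle $t$.}
\label{fig:tiling}
\end{figure}

\begin{lemma}\label{lem:walls}
There are unitaries $W_\eps(s)$, supported within distance $R$ of the midpoint of $\eps$, and $W_t(s)\in\caA_t$, such that for all $s\in G^V$
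\begin{equation}\label{eq:walls}
\phi_s\circ\prod_\eps\Ad(W_\eps(s))\circ\prod_t\Ad(W_t(s))=\phi .
\end{equation}
For $\sigma=\eps$ or $t$, the unitary $W_\sigma(s)$ depends only on the $G$-orbit of $s|_\sigma$, and $W_\sigma(\mathbf e)=1$.
\end{lemma}

\begin{proof}
\emph{Edges.} For $\eps=vw$, let $s^\eps:\Z^2\to G$ equal $s_v$ and $s_w$ on the respective sides of the perpendicular bisector $\Gamma$ of $\eps$. By \eqref{eq:local}, the state $\phi_{s^\eps}$ depends only on the orbit of $s|_\eps$, and it equals $\phi$ on the sites at distance more than $r$ from $\Gamma$. Lemma \ref{lem:cut} gives $W_\eps(s)$ such that $\phi_{s^\eps}\circ\Ad(W_\eps(s))$ factorizes across the line through $\eps$. We choose one unitary for each orbit, and take $1$ if $s_v=s_w$.

\emph{Factorization.} We claim that $\rho_s=\phi_s\circ\prod_\eps\Ad(W_\eps(s))$ is a product over the triangles. First consider its restriction to a disc $B$ of radius $3R$. There are three cases.
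\begin{itemize}
\item $B$ meets no edge. Then $B$ lies in a single triangle.
\item $B$ meets an edge at distance more than $7R$ from its midpoint. Then $B^{(R)}$ lies inside one hexagon, so $\rho_s=\phi$ on $\caA_B$.
\item $B$ lies within $13R$ of the midpoint of an edge $\eps$. Since $s=s^\eps$ within $14R$ of that point, $\rho_s=\phi_{s^\eps}\circ\Ad(W_\eps(s))$ on $\caA_B$.
\end{itemize}
In each case $\rho_s$ agrees on $\caA_B$ with $\rho'=\bigotimes_t\rho_s|_{\caA_t}$. Now $\rho_s=\phi\circ\theta$ for a QCA $\theta$ of range at most $r+2R\le3R$. So $\rho'\circ\theta^{-1}$ agrees with $\phi$ on each single site, and hence equals $\phi$. Thus $\rho'=\rho_s$, as claimed.

\emph{Triangles.} It follows that $\rho_s|_{\caA_t}$ is pure. Only the $W_\eps$ with $\eps\subset t$ act on $\caA_t$, and $t^{(R+r)}$ meets only the hexagons of the vertices of $t$. By \eqref{eq:local}, $\rho_s|_{\caA_t}$ depends only on the orbit of $s|_t$, and it equals $\phi|_{\caA_t}$ if $s|_t$ is constant. For each orbit choose a unitary $W_t(s)\in\caA_t$ that rotates this pure state to $\phi|_{\caA_t}$, taking $1$ for the constant orbit.
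\end{proof}

\subsection{The remaining phase}\label{sec:phase}

Let $U_v(g)=\prod_{j\in H_v}U_j(g)$ and $W_v(s)=\alpha(U_v(s_v))$. For finite $s$, define the local unitary
\[
W(s)=\prod_vW_v(s)\ \prod_\eps W_\eps(s)\ \prod_tW_t(s).
\]
Equation \eqref{eq:walls} says that $\phi\circ\Ad(W(s))=\phi$. So $W(s)$ multiplies the GNS vector $\Xi$ of $\phi$ by a phase:
\begin{equation}\label{eq:F}
W(s)\,\Xi=F(s)\,\Xi .
\end{equation}

\begin{lemma}\label{lem:phase}
There is $\nu\in C^2$ with $\nu(\mathbf e)=1$ such that $F(s)=\prod_t\nu_t(s)$ for all finite $s$.
\end{lemma}

\begin{proof}
The factors $W_\sigma$ and $W_{\sigma'}$ commute unless one of the two simplices contains the other. For two vertices this holds because $\alpha$ is an automorphism. In all other cases the supports are disjoint.

Fix $v$, and let $N$ be the set of triangles containing $v$, together with their edges and vertices. Since $N$ contains all faces of its members, its factors can be moved to the left: $W(s)=W_N(s)W_{N^c}(s)$. The second factor does not depend on $s_v$. If $s'$ differs from $s$ only at $v$, then
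\begin{equation}\label{eq:markov}
W(s')W(s)^*=W_N(s')W_N(s)^* .
\end{equation}
Hence $F(s')/F(s)=\phi(W(s')W(s)^*)$ depends only on the values of $s,s'$ at $v$ and its neighbours.

Suppose that $I$ contains two distinct non-adjacent vertices $v,w$. For $J\subset I\setminus\{v,w\}$ we get
\[
F(s^{J\cup\{v\}})/F(s^J)=F(s^{J\cup\{v,w\}})/F(s^{J\cup\{w\}}),
\]
so $F^{[I]}=1$. Also $F^{[\emptyset]}=F(\mathbf e)=1$. Every remaining set $I$ is a simplex, so \eqref{eq:mobius} gives $F=\prod_\sigma F^{[\sigma]}$. Assign each $\sigma$ to a triangle containing it, and let $\nu_t$ be the product of the $F^{[\sigma]}$ assigned to $t$.
\end{proof}

\subsection{Restoring the symmetry}\label{sec:restore}

We now stack $\caA$ with $\caR$ and let the ancillas control all these operations. We write $\alpha$ for $\alpha\otimes\id$ and $D_\nu$ for $\id\otimes D_\nu$. Define
\[
K_v=\sum_{g\in G}U_v(g)\otimes\proj g_v,\qquad
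\widehat W_\sigma=\sum_{s\in G^\sigma}W_\sigma(s)\otimes\proj s_\sigma,
\]
and the FDQCs
\[
\kappa=\prod_v\Ad(K_v),\qquad
\gamma=\prod_\eps\Ad(\widehat W_\eps)\circ\prod_t\Ad(\widehat W_t).
\]

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
The gates of $\alpha^{-1}$ are fixed by $\id\otimes\lambda_g$ because they act only on $\caA$. The gates of $\gamma$ are fixed by $\id\otimes\lambda_g$ because $W_\sigma(gs)=W_\sigma(s)$ for edges and triangles. Since $K_v(1\otimes L_v(g))K_v^*=U_v(g)\otimes L_v(g)$, conjugation by $\kappa$ turns $\id\otimes\lambda_g$ into the true symmetry $\beta_g\otimes\lambda_g$. Therefore
\[
\Sigma=\kappa\,(\alpha^{-1}\gamma)\,\kappa^{-1}
\]
is an FDQC with symmetric gates.

To compute its effect, consider $\Theta=\alpha\kappa\alpha^{-1}\gamma$, and note that $\alpha(K_v)=\widehat W_v$. Given a local observable, take a sufficiently large finite $\Lambda\subset V$. On that observable, $\Theta$ and $D_\nu$ act as conjugation by
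\[
\sum_{s\in G^\Lambda}W(s)\otimes\proj s\qquad\text{and}\qquad\sum_{s\in G^\Lambda}F(s)\,1\otimes\proj s,
\]
respectively, where $s$ is extended by $e$. By \eqref{eq:F}, the adjoints of these two unitaries agree on all vectors $\Xi\otimes\xi$. Hence, with $\chi=\phi^+\circ D_\nu$,
\[
(\phi\otimes\phi^+)\circ\Theta=\phi\otimes\chi .
\]
Since $\phi$ is special, each $K_v$ fixes all vectors $\Xi\otimes\xi$. We conclude that
\begin{equation}\label{eq:final}
(\psi\otimes\phi^+)\circ\Sigma=(\phi\otimes\phi^+)\circ\Theta\kappa^{-1}=(\phi\otimes\chi)\circ\kappa^{-1}=\phi\otimes\chi .
\end{equation}
Both $\phi$ and $\phi^+$ are special, so $\psi\sim\chi$.

Finally, \eqref{eq:final} shows that $\chi$ is invariant. Thus $\phi^+\circ D_{g\cdot\nu}=\chi\circ\lambda_g^{-1}=\phi^+\circ D_\nu$, and the last statement of Lemma \ref{lem:exact} gives $D_{g\cdot\nu}=D_\nu$. So $D_\nu\in\caD^G$.
\end{proof}

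\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The index is a homomorphism of monoids by Proposition \ref{prop:hom}. It is surjective by Proposition \ref{prop:diag}, applied to the $G$-states $\phi^+\circ D$.

Let $\psi_1,\psi_2$ be $G$-states with the same index. Proposition \ref{prop:reduction}, applied to both with the same tiling, gives $\psi_i\sim\phi^+\circ D_i$ with $D_i\in\caD^G$. By Proposition \ref{prop:hom}, $\ind D_1=\ind D_2$. By Proposition \ref{prop:diag}, $D_1^{-1}D_2$ has symmetric gates. Hence $\psi_1\sim\psi_2$. The index is thus a bijective homomorphism onto a group, and so an isomorphism of groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
After the initial stacking, \eqref{eq:final} reads
\[
\psi\otimes\phi^+=(\phi\otimes\phi^+)\circ D_\nu\Sigma^{-1}.
\]
The product state $\phi\otimes\phi^+$ is special, and $D_\nu\Sigma^{-1}$ is a symmetric entangler.
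\end{proof}

\appendix

\section{Classification of 2d symmetric entanglers}\label{app:entanglers}

The authors of \cite{BDDC} also classify the entanglers themselves. Two symmetric entanglers are \emph{stably equivalent} if, after stacking with identities and an on-site identification, they differ by an FDQC with symmetric gates. The argument of Section \ref{sec:states} covers this case too.

\begin{proposition}[{\cite{BDDC}}]
The index is an isomorphism from the monoid of stable equivalence classes of 2d symmetric entanglers to $H^3(G,U(1))$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mult} and Proposition \ref{prop:diag}, it suffices to show that for all large $\ell$, a symmetric entangler $\alpha$ is stably equivalent to an element of $\caD^G$. Let $r\ge1$ be at least twice the range of $\alpha$. In place of $\phi_s$ consider
\[
\theta_s=\beta_s^{-1}\alpha\beta_s\alpha^{-1}.
\]
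Since $\alpha$ is symmetric, \eqref{eq:local} holds for $\theta_s$, and $\theta_s=\id$ on $\caA_X$ if $s$ is constant on $X^{(r)}$.

In particular, $\theta_{s^\eps}$ is a QCA of the strip $\Gamma^{(r)}$, which we slice transversally into a chain. On this chain $\beta_{s^\eps}\theta_{s^\eps}=\alpha\beta_{s^\eps}\alpha^{-1}$ has finite order. By the result quoted in Section \ref{sec:anomaly}, $\theta_{s^\eps}$ is then a circuit of bounded depth with gates of size $O(r)$. Removing the gates that cross the line through $\eps$ gives a unitary $W_\eps(s)$ such that $\theta_{s^\eps}\Ad(W_\eps(s))$ preserves the algebras on both sides of that line. It is supported within some distance $R\ge r$ of the midpoint, where $R$ depends only on $r$. As before we choose one unitary per orbit, with $1$ for the constant orbit, and take $\ell\ge60R$.

Apply the three cases in the proof of Lemma \ref{lem:walls} to the disc of radius $3R$ about each site. They show that $\theta_s\prod_\eps\Ad(W_\eps(s))$ preserves every $\caA_t$. Its restriction to $\caA_t$ depends only on the orbit of $s|_t$, and we choose $\Ad(W_t(s))$ to be the inverse of this restriction, again with $W_t(\mathbf e)=1$.

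Now $\Ad(W(s))=\beta_s$, so $W(s)=F(s)\prod_vU_v(s_v)$ for a phase $F(s)$. By \eqref{eq:markov}, the ratios $F(s')/F(s)$ are local in the same sense as before, so the proof of Lemma \ref{lem:phase} gives $F=\prod_t\nu_t$. In the notation of Section \ref{sec:restore}, this means $\Theta=D_\nu\kappa$, that is, $\alpha\Sigma=D_\nu$. Since $\Sigma$ has symmetric gates, $D_\nu$ is symmetric and stably equivalent to $\alpha$.
\end{proof}

\end{document}
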